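\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\cL{\mathcal{L}}
\newcommand\cG{\mathcal{G}}
\newcommand\one{\mathbf{1}}
\newcommand\dd{\,{\rm d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Sharp Order of the Tracer Displacement in a Single File of Continuous Time Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When particles on a line cannot overtake each other, the mean squared displacement of a tracer normally grows like $t^{1/2}$. This is the Harris law. We study the exclusion process on $\ZZ$ in which each particle attempts its jumps according to its own renewal clock, with a continuously distributed waiting time $\tau$. We prove that the Harris scaling holds if and only if $\EE\tau^{3/2}<\infty$, and we find the mean squared displacement up to multiplicative constants for every $\tau$ of finite mean. For power-law tails of exponent $\alpha$ there are five regimes, $(\ln t)^{1/2}$, $(\ln t)^{3/2}$, $t^{\alpha-1}$, $t^{1/2}/\ln t$ and $t^{1/2}$, with transitions at $\alpha=1$ and $\alpha=3/2$. This determines the growth laws sought by Sanders, Lomholt, Lizana, Fogelmark, Metzler and Ambj\"ornsson, whose simulations placed the return to the Harris law at $\alpha=2$. The main difficulties are that the two-point function satisfies no closed equation, and that long waiting times may act on all scales at once.
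\end{abstract}

\section{Introduction}

\subsection{Model description}

Particles confined to a narrow channel keep their order, and this slows down each of them. Harris~\cite{Harris} showed that the mean squared displacement of a tracer among colliding Brownian particles grows like $t^{1/2}$. Arratia~\cite{Arratia} proved the same law for the symmetric simple exclusion process. Transient trapping is another cause of slow transport, commonly described by continuous time random walks with broadly distributed waiting times~\cite{MW}. Sanders \emph{et al.}~\cite{SandersPre,Sanders} (see also~\cite{Metzler}) combined both mechanisms in the following model.

Particles labelled by $i\in\ZZ$ occupy integer positions $\dots<X_{-1}(t)<X_0(t)<X_1(t)<\cdots$. Particle $i$ carries a clock, which rings at the times of a random set $\omega_i\subset(0,\infty)$. At each ring the particle picks one of the two neighbouring sites with probability $1/2$, and moves there if the site is empty. A new waiting time starts whether or not the move succeeds.

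\begin{hyp}[Clocks and initial configuration]\label{hyp_model}~\\
The $\omega_i$ are independent renewal processes started at time $0$. Their waiting times are distributed as a random variable $\tau\in(0,\infty)$ without atoms. We write $\Psi(a)=\PP(\tau>a)$ and choose the unit of time so that $\Psi(1)>0$.

Initially $X_0(0)=0$, and every other site is occupied with probability $\rho\in(0,1)$, independently of the other sites and of $\omega=(\omega_i)_{i\in\ZZ}$.
\end{hyp}

The initial gaps $\eta_i=X_{i+1}-X_i-1$ are thus independent and geometric, with variance $\chi=(1-\rho)/\rho^2$. Our unknown is the mean squared displacement
\[
V(t)=\EE\big[X_0(t)^2\big].
\]

For $\Psi(a)=(1+a)^{-\alpha}$, the simulations and scaling arguments of~\cite{SandersPre,Sanders} led to the following picture: $V(t)\approx(\ln t)^{1/2}$ if $\alpha<1$, $V(t)\approx t^\gamma$ with $\gamma<1/2$ if $1<\alpha<2$, and $V(t)\approx t^{1/2}$ if $\alpha>2$. The exponent $\gamma$ remained undetermined. One heuristic in~\cite{SandersPre} gives $(\alpha-1)/2$. A second gives $\min(\alpha-1,1/2)$, and is offered there as a better approximation to the fitted exponents. To our knowledge, none of these predictions has been proved.

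The difficulty is specific to this collision rule and to this type of disorder. If colliding particles exchange their clocks, the problem reduces to independent walkers and the growth is $t^{\alpha/2}$ for $\alpha<1$~\cite{Bandy,BarkaiSilbey}. Limit theorems are available for tracers in exclusion processes with frozen random rates~\cite{GJ,Jara}, where the dynamics given the disorder is a time-homogeneous Markov process. Here, given $\omega$, it is an irregular product of non-commuting updates.

Two truncated moments will appear throughout:
\begin{equation}\label{eq_moments}
m(t)=\EE[\tau\wedge t],\qquad \Lambda(t)=\EE\big[(\tau\wedge t)^{3/2}\big]=\frac32\int_0^t\sqrt a\,\Psi(a)\dd a .
\end{equation}
We count time $0$ as a renewal, though not as a ring, and we denote by $U$ the renewal measure, including its atom at $0$. Wald's identity for the truncated waiting times gives Erickson's inequality~\cite{Erickson}:
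\begin{equation}\label{eq_Erickson}
t/m(t)\le U([0,t])\le 2t/m(t).
\end{equation}

\begin{rem}[Construction and truncation]\label{rem_construction}
Since $U$ has no atom in $(0,\infty)$, we can cut $(0,t]$ into finitely many intervals of $U$-measure less than $1$. On each of them a given clock is silent with positive probability, so silent particles almost surely split the file into finite pieces. Hence the process is well defined, and $X_0(t)$ involves only a finite set of rings, determined by $\omega$. For an integer $L\ge1$, the \emph{$L$-truncated system} is obtained by erasing the rings of all labels $|i|\ge L$. It gives the same $X_0(t)$ as the full system once $L\ge L_0(\omega,t)$.
\end{rem}

\subsection{Dual walk and formal derivation of the scaling law}

We shall see that $V(t)/\chi$ is the mean distance travelled by a symmetric walk on the set of \emph{labels}, which can leave a label only when the corresponding clock rings. The following computation is formal and is not used in the proofs.

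Suppose that $\EE\tau<\infty$ and that this walk has diffusivity $D$ around time $t$. During a time $a$ it meets about $\sqrt{Da}$ labels. Each of them is in a waiting period of length comparable to $a$ with probability about $a\Psi(a)$. Summing over dyadic values of $a\le t$, the fraction of time that the walk spends waiting is about
\[
\sqrt D\,\sum_{a}a^{3/2}\Psi(a)\approx \sqrt D\,\Lambda(t).
\]
This fraction must be of order one. Hence $D\approx\Lambda(t)^{-2}$, and we expect $V(t)^2\approx\int_1^t\Lambda(s)^{-2}\dd s$.

\subsection{Main hypotheses and results}

The letters $c$ and $C$ stand for positive constants that depend only on $\rho$ and on the law of $\tau$. We write $f\asymp g$ if $cg\le f\le Cg$ for all large values of the variable.

\begin{hyp}[Tail of the waiting time]\label{hyp_tail}~\\
One of the following holds, and the scale $\cL(t)$ is defined accordingly:
\begin{align*}
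&{\rm (A)}\quad \EE\tau<\infty, && \cL(t)=\Big(\int_1^t\frac{{\rm d}s}{\Lambda(s)^2}\Big)^{1/2};\\
&{\rm (B)}\quad \Psi(a)\asymp a^{-1}, && \cL(t)=(\ln t)^{3/2};\\
&{\rm (C)}\quad \Psi(a)\asymp a^{-\alpha}\text{ with }0<\alpha<1, && \cL(t)=(\ln t)^{1/2}.
\end{align*}
\end{hyp}

Case (A) requires no regularity of the tail. In all cases $\cL(t)\to\infty$; in case (A) this follows from $\Lambda(s)\le\sqrt s\,\EE\tau$.

\begin{thm}\label{thm_main}
If Hypotheses~\ref{hyp_model} and~\ref{hyp_tail} hold, then $V(t)\asymp\cL(t)$.
\end{thm}

\begin{cor}\label{cor_regimes}
Assume Hypothesis~\ref{hyp_model}.
\begin{enumerate}
\item[(i)] If $\EE\tau^{3/2}<\infty$, then $V(t)\asymp t^{1/2}$. Otherwise $V(t)=o(t^{1/2})$.
\item[(ii)] If $\Psi(a)\asymp a^{-\alpha}$, then
\[
V(t)\asymp
\begin{cases}
(\ln t)^{1/2}, & 0<\alpha<1,\\
(\ln t)^{3/2}, & \alpha=1,\\
t^{\alpha-1}, & 1<\alpha<3/2,\\
t^{1/2}/\ln t, & \alpha=3/2,\\
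t^{1/2}, & \alpha>3/2.
\end{cases}
\]
\end{enumerate}
\end{cor}

\begin{rem}[Comparison with the predictions]
The ultraslow law predicted for $\alpha<1$ is correct, and the second heuristic exponent of~\cite{SandersPre} is exact. The conclusion that $\gamma<1/2$ throughout $1<\alpha<2$ does not hold asymptotically: waiting times of infinite variance are compatible with the Harris law. We know of no earlier prediction for the two critical cases or for the general formula (A).
\end{rem}

\subsection{Organization of the article}

Section~\ref{sec_structure} treats an arbitrary deterministic sequence of updates and constructs the dual walk. Its displacement is bounded from above in Section~\ref{sec_upper} and from below in Section~\ref{sec_lower}. Section~\ref{sec_lower} ends with the proofs of the main results, and with a corollary showing that $V(t)$ is not dominated by rare events. The Appendix comments on the method and on its limits.

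\section{Properties of the structure function}\label{sec_structure}

Fix $L\ge1$ and a sequence of labels $i_1,i_2,\dots$ in $(-L,L)$. Let $X^0$ be the initial configuration, and let $X^k$ be the configuration after particles $i_1,\dots,i_k$ have made one attempt each, in this order. We define
\[
u_k(j)=\frac1\chi\Var\big(X^k_j-X^0_0\big),\qquad \mu_k(j)=\frac{u_k(j+1)+u_k(j-1)}2-u_k(j).
\]
In particular $u_0(j)=|j|$ and $\mu_0=\delta_0$.

Viewing a tracer displacement as a current of gaps goes back to Kipnis~\cite{Kipnis}. For Poisson clocks, Ferrari and Fontes~\cite{FF} and Bal\'azs and Sepp\"al\"ainen~\cite{BS} express current variances through the mean absolute position of a second class particle. Item (i) below provides an analogue for arbitrary update sequences. Item (ii) is a covariance form of the censoring inequality of Peres and Winkler~\cite{PW}.

\begin{prop}\label{prop_structure}
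For every such sequence of labels:
\begin{enumerate}
\item[(i)] $u_k=u_{k-1}+e_k\delta_{i_k}$ with $0\le e_k\le\mu_{k-1}(i_k)$.
\item[(ii)] Deleting some of the updates $i_1,\dots,i_k$ cannot increase the final value $u_k(j)$, for any $j$.
\item[(iii)] $\sum_{k\ge1}\mu_{k-1}(i_k)^2\le CL$.
\end{enumerate}
\end{prop}

\begin{proof}
Particle $-L$ does not move, so we measure positions from it. Let $\nu$ be the law of a configuration $x$ with $x_{-L}=0$ and independent geometric gaps. We denote the scalar product of $L^2(\nu)$ by $\langle\cdot,\cdot\rangle$. For $|i|<L$, let $x^{i,+}$ and $x^{i,-}$ be obtained from $x$ by replacing $x_i$ with $\min(x_i+1,x_{i+1}-1)$ and $\max(x_i-1,x_{i-1}+1)$ respectively. Set
\[
P_if(x)=\tfrac12f(x^{i,+})+\tfrac12f(x^{i,-}),\qquad \nabla_if(x)=f(x^{i,+})-f(x).
\]
Given $(x_j)_{j\ne i}$, the sum $M=\eta_{i-1}+\eta_i$ is fixed and $\eta_{i-1}$ is uniform on $\{0,\dots,M\}$. On this fibre $P_i$ is the simple random walk with holding at both ends. Hence $P_i$ preserves $\nu$, is self-adjoint, and satisfies
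\begin{equation}\label{eq_Dirichlet}
2\langle f,(I-P_i)g\rangle=\langle\nabla_if,\nabla_ig\rangle .
\end{equation}
The maps $x\mapsto x^{i,\pm}$ preserve the coordinatewise order, so $P_i$ preserves non-decreasing functions. In particular $f_k=P_{i_k}\cdots P_{i_1}x_0$ is non-decreasing. By self-adjointness,
\begin{equation}\label{eq_u_cov}
\chi u_k(j)=\chi|j+L|+\chi L-2\Cov_\nu(f_k,x_j).
\end{equation}

(i) Write $i=i_k$ and $f=f_{k-1}$. By~\eqref{eq_Dirichlet} and~\eqref{eq_u_cov}, we have $\chi(u_k(j)-u_{k-1}(j))=\langle\nabla_if,\nabla_ix_j\rangle$. This vanishes for $j\ne i$, and for $j=i$ it gives $\chi e_k=\langle\nabla_if,\one_{\eta_i\ge1}\rangle\ge0$. On each fibre we use the summation by parts
\[
\sum_{l=0}^M(2l-M)f(l)=\sum_{l=0}^{M-1}(l+1)(M-l)\big(f(l+1)-f(l)\big).
\]
Together with~\eqref{eq_u_cov}, it yields
\begin{equation}\label{eq_mu}
\chi\mu_{k-1}(i)=\langle f,\eta_{i-1}-\eta_i\rangle=\langle\nabla_if,(\eta_{i-1}+1)\eta_i\rangle\ge\chi e_k .
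\end{equation}

(ii) Deleting the $l$-th update lowers $\chi u_k(j)$ by
\[
2\big\langle f_{l-1},(I-P_{i_l})P_{i_{l+1}}\cdots P_{i_k}x_j\big\rangle .
\]
This is non-negative by~\eqref{eq_Dirichlet}, since $f_{l-1}$ and $P_{i_{l+1}}\cdots P_{i_k}x_j$ are non-decreasing. Several updates are deleted one at a time.

(iii) Keep the notation of (i). On a fibre with $M\ge1$, the eigenvalues of $P_i$ on centred functions are $\cos(\pi p/(M+1))$ for $1\le p\le M$. On such functions, therefore, $I-P_i^2\ge4/(M+1)^2$. The function $\eta_{i-1}-\eta_i$ is centred on each fibre and bounded by $M$. The first equality in~\eqref{eq_mu} and the Cauchy-Schwarz inequality give
\[
\chi^2\mu_{k-1}(i)^2\le\tfrac14\EE_\nu\big[M^2(M+1)^2\big]\,\langle f,(I-P_i^2)f\rangle=C\,(\Var_\nu f_{k-1}-\Var_\nu f_k).
\]
We sum over $k$ and use $\Var_\nu f_0=\chi L$.
\end{proof}

We now take for $(i_k)$ the labels of the successive rings of the $L$-truncated system. We write $u(t,\cdot)$ and $\mu(t,\cdot)$ for the functions obtained after all the rings in $(0,t]$.

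Let $(S_k)_{k\ge0}$ be a simple random walk from $0$, independent of $\omega$. The \emph{dual walk} $Y$, which depends on $L$, starts at $0$. It \emph{hears} the $k$-th ring if it is at $i_k$ just before that ring. In that case it jumps with probability $e_k/\mu_{k-1}(i_k)$, using an independent coin, and the jump is the next unused increment of $S$. It makes no other move, so it is absorbed at $\pm L$. The jump probability depends only on $i_1,\dots,i_k$. Hence, given the clocks up to a certain time, the path of $Y$ up to that time is independent of the future of the clocks.

\begin{prop}[Dual representation]\label{prop_dual}
Given $\omega$, the law of $Y_t$ is $\mu(t,\cdot)$, and $u(t,j)=\EE[\,|Y_t-j|\mid\omega]$. The mean number of jumps of $Y$ up to time $t$ is
\begin{equation}\label{eq_n}
n(t):=\EE Y_t^2=\EE\sum_{j\in\ZZ}\big(u(t,j)-|j|\big)\le L^2 .
\end{equation}
Moreover, $\chi\EE|Y_t|$ increases to $V(t)$ as $L\to\infty$.
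\end{prop}

\begin{proof}
Given $\omega$, suppose that $Y$ has law $\mu_{k-1}$ before the $k$-th ring. It then jumps at that ring with probability $e_k$, and its law becomes
\[
\mu_{k-1}+e_k\big(\tfrac12\delta_{i_k-1}+\tfrac12\delta_{i_k+1}-\delta_{i_k}\big)=\mu_k .
\]
The conditional means of $|Y-j|$ and $Y^2$ increase by $e_k\delta_{i_k}(j)$ and $e_k$ respectively. The first assertions follow by induction. Since $\nu$ is invariant, $X_0(t)$ is centred given $\omega$ in the truncated system, so its conditional second moment is $\chi u(t,0)$. This is non-decreasing in $L$ by Proposition~\ref{prop_structure}(ii). Remark~\ref{rem_construction} and monotone convergence give the last assertion.
\end{proof}

\section{Upper bound on the displacement}\label{sec_upper}

In this section we establish the following estimate, uniformly in $L$.

\begin{thm}\label{thm_upper}
Under Hypothesis~\ref{hyp_model}, $n(t)\le8t/m(t)$. If Hypothesis~\ref{hyp_tail} also holds, then $n(t)\le C\cL(t)^2$ for $t\ge2$.
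\end{thm}

\subsection{The walk that jumps at every ring}

Let $T_0=0$ and $T_{k+1}=\min\big(\omega_{S_k}\cap(T_k,\infty)\big)$, using all the clocks. This defines a walk that arrives at $S_k$ at time $T_k$ and stays there for a time $H_k=T_{k+1}-T_k$. The $(k+1)$-th jump of $Y$ takes place at a ring of the clock $S_k$ later than its $k$-th jump. By induction, the $k$-th jump of $Y$ does not occur before $T_k$. For an interval $J$, set
\[
N_J=\#\{k:T_k\in J\},\qquad R_J=\#\{S_k:T_k\in J\}.
\]
Then $n(t)\le\EE N_{(0,t]}$, and it suffices to bound this expectation.

We need delayed clocks as well. For $g\in[0,\infty)^\ZZ$, let $\PP_g$ be the law under which clock $j$ is a renewal process started at time $-g_j$. Thus $\PP=\PP_0$. Define
\[
D_k(j)=\max\big(\{-g_j\}\cup\{T_{l+1}:l<k,\ S_l=j\}\big),\qquad G_k=T_k-D_k(S_k).
\]
In words, $D_k(j)$ is the last renewal of $j$ known to the walk, and $G_k$ is the time for which the clock at $S_k$ has run unobserved. Let $\cG_k=\sigma(S_l,T_l:l\le k)$.

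Given $\cG_k$, the sets $(\omega_j-D_k(j))\cap(0,\infty)$ are independent renewal processes started at $0$, and they are independent of the future increments of $S$. This follows by induction, because revealing $T_{k+1}$ amounts to stopping one of these processes at its first passage above a known level. We record two consequences.
\begin{itemize}
\item \emph{Restart property.} Given $\cG_k$, the sequence $(S_{k+l}-S_k,\,T_{k+l}-T_k,\,G_{k+l})_{l\ge0}$ has the law of $(S_l,T_l,G_l)_{l\ge0}$ under $\PP_{g'}$, where $g'_j=T_k-D_k(S_k+j)$.
\item \emph{Law of the holding time.} For $s\ge0$,
\begin{equation}\label{eq_holding}
\PP_g(H_k>s\mid\cG_k)=\int_{[0,G_k]}\Psi(G_k-v+s)\,U({\rm d}v).
\end{equation}
\end{itemize}

\begin{lem}[Crude bound]\label{lem_crude}
For all $g$ and $t>0$, we have $\EE_gN_{(0,t]}\le8t/m(t)$.
\end{lem}

\begin{proof}
Let $k$ be odd, so that $T_k$ is a ring of the clock $S_{k-1}$. Given $\cG_k$, we have $S_{k+1}=S_{k-1}$ with probability $1/2$, independently of the clocks. In that case $T_{k+2}$ is a later ring of the same clock. Hence $\EE_g[(T_{k+2}-T_k)\wedge t\mid\cG_k]\ge m(t)/2$. The sum of $(T_{k+2}-T_k)\wedge t$ over the odd $k$ with $T_k\le t$ is at most $2t$. The mean number of such $k$ is therefore at most $4t/m(t)$, and $N_{(0,t]}$ is at most twice their number.
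\end{proof}

This proves the first assertion of Theorem~\ref{thm_upper}, and also the second when $\EE\tau^{3/2}<\infty$. To go further, we measure the exposure of the walk to waiting times of length $a$ by
\[
\Sigma^a_J=\frac1a\sum_{k\ge0:\,T_k\in J}G_k\wedge a .
\]

\begin{lem}[Jumps, range and exposure]\label{lem_range}
Let $g$ be arbitrary.
\begin{enumerate}
\item[(i)] For $J=(s,s']\subset(0,\infty)$, we have $\EE_gN_J\le\EE_gR_J^2\le36\,\EE_gN_J$.
\item[(ii)] Let $s\ge a/2>0$, $J=(s,s+a/2]$ and $J'=(s-a/2,s+a/2]$. Set $z_l=\one_{T_l\in J'}(G_l\wedge a)/a$. Suppose that $\beta$ is a constant such that $\EE_g[\sum_{l\ge k}z_l\mid\cG_k]\le\beta$ on $\{T_k\in J'\}$, for every $k$. Then
\[
\EE_gN_J\le32\beta\,\EE_g\Sigma^a_{J'} .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) The time $T_k$ is determined by $\omega$ and $S_0,\dots,S_{k-1}$. Hence $Z_l=\sum_{k=1}^l\one_{T_k\in J}(S_k-S_{k-1})$ is a martingale, and $\EE_gZ_\infty^2=\EE_gN_J<\infty$. As the steps have unit length, $|Z_\infty|\le R_J\le3\sup_l|Z_l|$. We conclude by Doob's inequality.

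(ii) Let $v\in[s-a/2,s]$. Consider the labels at which the walk arrives during $(v,s+a/2]$, other than the label occupied at time $v$. If $R_J\ge1$, there are at least $\max(1,R_J-1)\ge R_J/2$ of them. The first arrival after $v$ at such a label satisfies $T_k\in J'$ and $T_k-G_k\le v<T_k$. Integrating over $v$ gives
\[
\frac a4R_J\le\sum_{T_k\in J'}G_k\wedge a,\qquad\text{that is,}\qquad R_J\le4\Sigma^a_{J'} .
\]
We now argue as in Kac's moment formula~\cite{FP}. Since $z_k$ is $\cG_k$-measurable,
\[
\EE_g(\Sigma^a_{J'})^2\le2\,\EE_g\sum_kz_k\sum_{l\ge k}z_l\le2\beta\,\EE_g\Sigma^a_{J'} .
\]
The claim follows from (i).
\end{proof}

\subsection{Waiting times of infinite mean}

\begin{proof}[Proof of Theorem~\ref{thm_upper} in cases (B) and (C)]
We apply Lemma~\ref{lem_range}(ii) with $g=0$, $a=t$ and $s=t/2$. On $\{T_l\le t\}$ we have $G_l\le t$, so~\eqref{eq_holding} and~\eqref{eq_Erickson} give
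\[
\PP(H_l>t\mid\cG_l)\ge\Psi(2t)\,U([0,G_l])\ge\frac{z_l}{\beta},\qquad\text{where }\beta=\frac{m(t)}{t\Psi(2t)} .
\]
At most one index $l$ satisfies both $T_l\le t$ and $H_l>t$. Hence $\EE[\sum_{l\ge k}z_l\mid\cG_k]\le\beta$ for all $k\ge0$, and $\EE N_{(t/2,t]}\le32\beta^2$. We have $\beta\asymp\ln t$ in case (B) and $\beta\asymp1$ in case (C). It remains to sum over dyadic intervals.
\end{proof}

\subsection{Waiting times of finite mean}

We now assume $\EE\tau<\infty=\EE\tau^{3/2}$, so that $\Lambda$ increases continuously to infinity. The proof is a bootstrap on the largest mean exposure.

\paragraph*{Step 1: Lower bounds on the holding times}

\begin{lem}\label{lem_holding}
There is $h\ge1$ such that, for all $g$, $k$ and $s,t\ge h$,
\begin{align}
\EE_g[H_k\wedge t\mid\cG_k]&\ge c\int_h^t(G_k\wedge a)\Psi(a)\dd a,\label{eq_hold1}\\
\PP_g(H_k>s\mid\cG_k)&\ge c\,(G_k\wedge t)\,t^{-3/2}\big(\Lambda(t)-\Lambda(2s)\big).\label{eq_hold2}
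\end{align}
\end{lem}

\begin{proof}
Since $\tau$ is non-arithmetic, Blackwell's renewal theorem states that $U((x-1,x])\to1/\EE\tau$ as $x\to\infty$. Because of the atom at $0$, it follows that $\inf_{x\ge0}U((x-h,x])>0$ for some $h\ge1$. Consequently,
\begin{equation}\label{eq_U_lower}
U((x-a,x])\ge c\,(x\wedge a)\qquad\text{for }x\ge0,\ a\ge h .
\end{equation}
For $a\le x$ this is obtained by subdivision, and for $a>x$ it follows from~\eqref{eq_Erickson}.

Write $x=G_k$. Integrating~\eqref{eq_holding} over $s\in[0,t]$ gives at least $\int_0^t\Psi(a)U((x-a,x])\dd a$, whence~\eqref{eq_hold1}. Next, for fixed $x$ the right-hand side of~\eqref{eq_holding} equals $\EE[U((x-\tau+s,x]);\tau>s]$. By~\eqref{eq_U_lower}, this is at least $c\,\EE[x\wedge\tau;\tau>2s]$. We obtain~\eqref{eq_hold2} from
\[
x\wedge\tau\ge(x\wedge t)\Big(\frac{\tau\wedge t}t\Big)^{3/2},\qquad \EE\big[(\tau\wedge t)^{3/2};\tau\le2s\big]\le\Lambda(2s).\qedhere
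\]
\end{proof}

\paragraph*{Step 2: From the exposure to the number of jumps}
For $t\ge h$, set
\[
K(t)=\sup_{h\le a\le t}\ \sup_g\ \frac{\Lambda(a)}{\sqrt a}\,\EE_g\Sigma^a_{[0,a]} .
\]
This function is positive and non-decreasing. It is finite by Lemma~\ref{lem_crude}.

\begin{lem}\label{lem_jumps}
If $s\le t$ and $\Lambda(s)\ge2\Lambda(h)$, then $\EE_gN_{(s,t]}\le CK(t)\,t/\Lambda(s)^2$ for all $g$.
\end{lem}

\begin{proof}
Let $a\in[h,s]$. Cover $(s,t]$ by consecutive intervals $J$ of length $a/2$, starting from $s$. The enlarged intervals $J'$ lie in $[0,2t]$, and each point belongs to at most two of them. By the restart property, Lemma~\ref{lem_range}(ii) applies with $\beta=K(t)\sqrt a/\Lambda(a)$. Therefore
\[
\EE_g\Sigma^a_{[0,2t]}\ge\frac{\Lambda(a)}{64K(t)\sqrt a}\,\EE_gN_{(s,t]} .
\]
On the other hand, $\sum_{T_k\le2t}H_k\wedge t\le3t$. With~\eqref{eq_hold1}, this gives
\[
3t\ge c\int_h^sa\Psi(a)\,\EE_g\Sigma^a_{[0,2t]}\dd a\ge\frac{c\,\EE_gN_{(s,t]}}{K(t)}\int_h^s\sqrt a\,\Psi(a)\Lambda(a)\dd a .
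\]
By~\eqref{eq_moments}, the last integral equals $(\Lambda(s)^2-\Lambda(h)^2)/3$, which is at least $\Lambda(s)^2/4$.
\end{proof}

\paragraph*{Step 3: From the number of jumps back to the exposure}

\begin{lem}\label{lem_K}
The function $K$ is bounded.
\end{lem}

\begin{proof}
Choose $t_1$ with $\Lambda(t_1)\ge12\Lambda(h)$, and let $t\ge t_1$. Define $s<t/2$ by $\Lambda(2s)=\Lambda(t)/2$. Since $\Lambda(2s)\le2^{3/2}\Lambda(s)$, we have $\Lambda(s)\ge\Lambda(t)/6\ge2\Lambda(h)$, and in particular $s>h$. We split $\Sigma^t_{[0,t]}$ at time $s$.

At most one index $k$ satisfies both $T_k\le s$ and $H_k>s$. Summing~\eqref{eq_hold2} over $k$ thus yields
\[
\EE_g\Sigma^t_{[0,s]}\le C\sqrt t/\Lambda(t).
\]
Now consider the arrivals at a given label during $(s,t]$. The first contributes at most $1$ to $\Sigma^t_{(s,t]}$. For the others, the $G_k$ are the lengths of disjoint subintervals of $(s,t]$, so together they also contribute at most $1$. Hence $\Sigma^t_{(s,t]}\le2R_{(s,t]}$, and Lemmas~\ref{lem_range}(i) and~\ref{lem_jumps} give
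\[
\EE_g\Sigma^t_{(s,t]}\le12\big(\EE_gN_{(s,t]}\big)^{1/2}\le C\sqrt{K(t)}\,\sqrt t/\Lambda(t).
\]
As $K$ is non-decreasing, we deduce $K(t)\le\max\big(K(t_1),\,C+C\sqrt{K(t)}\big)$ for all $t\ge t_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_upper} in case (A)]
For large $t$, Lemmas~\ref{lem_jumps} and~\ref{lem_K} give
\[
\EE N_{(t/2,t]}\le\frac{Ct}{\Lambda(t/2)^2}\le\frac{Ct}{\Lambda(t)^2}\le C\int_{t/2}^t\frac{{\rm d}s}{\Lambda(s)^2} .
\]
We sum over dyadic intervals, and use Lemma~\ref{lem_crude} on a bounded initial interval.
\end{proof}

\section{Lower bound on the displacement}\label{sec_lower}

We show that the dual walk is likely to have been absorbed by time $t$, unless $L$ is at least of order $\cL(t)$.

\begin{thm}\label{thm_lower}
Assume Hypotheses~\ref{hyp_model} and~\ref{hyp_tail}. There are $c_0,t_0>0$ such that, whenever $t\ge t_0$ and
\begin{equation}\label{eq_survival}
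\PP(|Y_t|<L)\ge1/2,
\end{equation}
we have $L\ge c_0\cL(t)$.
\end{thm}

Since $\pm L$ are absorbing, \eqref{eq_survival} also holds at every time $s\le t$. Let $A_s(j)\in[0,s]$ be the age of clock $j$ at time $s$, that is, the time since its last renewal. We split the surviving mass according to $A_s(Y_s)$, and we bound the part at large ages by time increments of $u$, using the convexity of $u$ in $j$. A splitting by age, combined with a one-sided bound on second derivatives, is used in~\cite{CGM} to control the particles that have never jumped in a linear jump-renewal equation.

\subsection{Heard rings and silent clocks}

Let $Q(v)$ be the number of rings heard by $Y$ during $(0,v]$, whether or not they cause a jump.

\begin{lem}[Heard rings]\label{lem_heard}
For all $v>0$, we have $\EE Q(v)\le CL\sqrt{v/m(v)}$.
\end{lem}

\begin{proof}
Let $k_v$ be the number of rings of the truncated system in $(0,v]$. By Proposition~\ref{prop_structure}(iii),
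\[
\EE[Q(v)\mid\omega]=\sum_{k\le k_v}\mu_{k-1}(i_k)\le(CLk_v)^{1/2}.
\]
Moreover $\EE k_v\le4Lv/m(v)$ by~\eqref{eq_Erickson}.
\end{proof}

\begin{lem}[Mass at silent clocks]\label{lem_silent}
Let $0\le b\le s$. For $|j|<L$, let $\sigma_j\in[b,\infty]$ be a stopping time of clock $j$, and set
\[
\mathcal E_j=\{\sigma_j\le s,\ \omega_j\cap(\sigma_j,s]=\emptyset\}.
\]
Suppose that the probability of $\mathcal E_j$, given the history of clock $j$ up to $\sigma_j$, is at most a constant $p$. Then
\[
\sum_{|j|<L}\PP(Y_s=j,\ \mathcal E_j)\le p\Big(1+2\sqrt{n(s)-n(b)}\Big).
\]
\end{lem}

\begin{proof}
Fix $j$. Let $\tilde u$ and $\tilde\mu$ be the functions obtained when the rings of $j$ in $(\sigma_j,\infty)$ are erased. They depend only on the other clocks and on clock $j$ up to $\sigma_j$. On $\mathcal E_j$ we have $\mu(s,j)=\tilde\mu(s,j)$. Hence $\PP(Y_s=j,\mathcal E_j)\le p\,\EE\tilde\mu(s,j)$.

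Since $\tilde\mu\ge0$, we have for every integer $r\ge1$
\begin{align*}
2r\tilde\mu(s,j)\le2\sum_i(r-|i-j|)_+\,\tilde\mu(s,i)&=\tilde u(s,j+r)+\tilde u(s,j-r)-2\tilde u(s,j)\\
&\le u(s,j+r)+u(s,j-r)-2u(b,j).
\end{align*}
The last step uses $\tilde u\le u$ and $\tilde u(s,j)\ge\tilde u(b,j)=u(b,j)$, both from Proposition~\ref{prop_structure}. The final expression is non-negative for every $j\in\ZZ$, because $u$ is convex in $j$ and non-decreasing in time. By~\eqref{eq_n}, its sum over $j\in\ZZ$ has expectation $2r^2+2\delta$, where $\delta=n(s)-n(b)$. The quantity to be estimated is thus at most $p(r+\delta/r)$. We take $r=\max(1,\lceil\sqrt\delta\,\rceil)$.
\end{proof}

\subsection{Waiting times of finite mean}

We prove Theorem~\ref{thm_lower} in case (A), in three steps.

\paragraph*{Step 1: Splitting by age}
Let $1\le s\le t$, and let $a\in[1,s]$ be an integer. Put $\sigma_j=s-a$ if $A_{s-a}(j)<1$, and $\sigma_j=\infty$ otherwise. Then $\mathcal E_j=\{a\le A_s(j)<a+1\}$, and Lemma~\ref{lem_silent} applies with $b=s-a$ and $p=\Psi(a)/\Psi(1)$.

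Since $\EE\tau<\infty$, there is an integer $a_0\ge1$ such that $\sum_{a\ge a_0}\Psi(a)\le\Psi(1)/4$. Set $y(s)=\PP(|Y_s|<L,\ A_s(Y_s)<a_0)$. Summing over $a\ge a_0$, we deduce from~\eqref{eq_survival} that
\begin{equation}\label{eq_split}
\frac14\le y(s)+C\sum_{1\le a\le s}\Psi(a)\sqrt{n(s)-n(s-a)} .
\end{equation}
We define $\mathcal T=\{s\in[1,t]:y(s)\le1/8\}$.

\paragraph*{Step 2: Large ages}
We have $\sum_{1\le a\le s}\sqrt a\,\Psi(a)\le C\Lambda(s)$. For $s\in\mathcal T$, the Cauchy-Schwarz inequality in~\eqref{eq_split} therefore gives
\[
\frac1{\Lambda(s)^2}\le\frac C{\Lambda(s)}\sum_{1\le a\le s}\frac{\Psi(a)}{\sqrt a}\int_{(s-a,s]}{\rm d}n(v).
\]
We integrate over $\mathcal T$. For given $a$ and $v$, the variable $s$ lies in $[v\vee a,v+a)$, an interval of length $v\wedge a$. Hence
\[
\int_{\mathcal T}\frac{{\rm d}s}{\Lambda(s)^2}\le C\int_{(0,t]}\ \sum_{a\ge1}\frac{\Psi(a)}{\sqrt a}\,\frac{v\wedge a}{\Lambda(v\vee a)}\dd n(v).
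\]
The terms with $a\le v$ add up to at most $C$. Since $\Lambda(a)\ge a^{3/2}\Psi(a)$, those with $a>v$ add up to at most $v\sum_{a>v}a^{-2}\le C$. By~\eqref{eq_n}, we conclude that
\begin{equation}\label{eq_good}
\int_{\mathcal T}\frac{{\rm d}s}{\Lambda(s)^2}\le CL^2 .
\end{equation}

\paragraph*{Step 3: Small ages and conclusion}
Before absorption, on any time interval without a heard ring, $Y$ stays put and $A_s(Y_s)$ grows at unit speed. By Lemma~\ref{lem_heard}, for $1\le v\le t$,
\[
\int_0^vy(s)\dd s\le a_0\big(1+\EE Q(v)\big)\le CL\sqrt v .
\]
It follows that the Lebesgue measure of $\mathcal T\cap[1,v]$ is at least $v-1-CL\sqrt v\ge(v-1)/2-CL^2$. The function $\Lambda^{-2}$ is non-increasing, so its superlevel sets in $[1,t]$ are intervals starting at $1$. Integrating over the levels gives
\[
\int_{\mathcal T}\frac{{\rm d}s}{\Lambda(s)^2}\ge\frac12\cL(t)^2-\frac{CL^2}{\Lambda(1)^2} .
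\]
Together with~\eqref{eq_good}, this yields $\cL(t)^2\le CL^2$. \qed

\subsection{Waiting times of infinite mean}

In cases (B) and (C) we may assume that $L\le(\ln t)^{3/2}$, since otherwise there is nothing to prove. Below, $o(1)$ refers to $t\to\infty$, uniformly over such $L$ and over $s\in[\sqrt t,t]$. We denote by $\tau_1,\tau_2,\dots$ independent copies of $\tau$.

\begin{proof}[Proof of Theorem~\ref{thm_lower} in case (C)]
Fix $\kappa>3$ such that $\Psi((\kappa-2)s)\le\Psi(s)/4$ for all $s\ge1$. Let $s\in[\sqrt t,t/\kappa]$ and $q=\lceil s^{3\alpha/4}\rceil$. We condition on the clocks and on $Y$ up to time $s$, and suppose that $|Y_s|<L$.

The clock at $Y_s$ has age at most $s$, so it rings during $(s,(\kappa-1)s]$ with probability at least $3/4$. It then rings $q$ more times before $\kappa s$, except with probability at most
\[
\PP(\tau_1+\dots+\tau_q\ge s)\le q\,m(s)/s=o(1).
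\]
If all these rings occur, then either $Y$ jumps during $(s,\kappa s]$ or $Q(\kappa s)\ge q$. By Lemma~\ref{lem_heard}, the latter event has probability at most $CLs^{-\alpha/4}=o(1)$. With~\eqref{eq_survival}, we get $n(\kappa s)-n(s)\ge3/8-o(1)$. Summing along a geometric sequence of values of $s$ gives $L^2\ge n(t)\ge c\ln t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_lower} in case (B)]
Let $\zeta_s=s-A_s(Y_s)$ be the last renewal of the clock at $Y_s$. Consider an interval $I=[\xi s,\xi's)$ with $0\le \xi<\xi'<1$ and length $|I|\ge t^{1/3}$. We claim that
\begin{equation}\label{eq_cell}
\PP(|Y_s|<L,\ \zeta_s\in I)\le\frac C{\ln t}\,\frac{\xi'-\xi}{1-\xi'}\Big(1+\sqrt{n(s)-n(\xi s)}\Big)+2Le^{-t^{1/12}} .
\end{equation}
Indeed, let $\lambda=t^{-1/4}$. Then $1-\EE e^{-\lambda\tau}\ge\lambda m(1/\lambda)/2\ge c_1\lambda\ln t$ for some $c_1>0$. Set $q=\lceil2|I|/(c_1\ln t)\rceil$. A given clock has more than $q$ renewals in $I$ with probability at most
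\[
\PP(\tau_1+\dots+\tau_q\le|I|)\le e^{\lambda|I|}\big(\EE e^{-\lambda\tau}\big)^q\le e^{-\lambda|I|}\le e^{-t^{1/12}} .
\]
For each $l\le q$, we apply Lemma~\ref{lem_silent} with $\sigma_j$ the $l$-th renewal of clock $j$ in $I$ (infinite if there is none), $b=\xi s$ and $p=\Psi(s-\xi's)\le C/(s-\xi's)$. Summing over $l$ proves~\eqref{eq_cell}.

Let $\pi$ be the probability measure $2\,{\rm d}s/(s\ln t)$ on $[\sqrt t,t]$. By Fubini's theorem and~\eqref{eq_n},
\begin{equation}\label{eq_log_average}
\int\big(n(s)-n(\xi s)\big)\,\pi({\rm d}s)\le\frac{2L^2\ln(1/\xi)}{\ln t},\qquad0<\xi<1 .
\end{equation}
Set $\xi_k=1/(1+2^{-k})$ for $k\in\ZZ$, so that $(\xi_{k+1}-\xi_k)/(1-\xi_{k+1})=\xi_k$. Let $k_0=\lceil4\log_2\ln t\rceil$. Averaging~\eqref{eq_survival} against $\pi$ gives
\[
1/2\le {\rm I}+{\rm II}+{\rm III},
\]
where the three terms correspond to $\zeta_s/s$ lying in $[0,\xi_{-k_0})$, $[\xi_{-k_0},\xi_{k_0})$ and $[\xi_{k_0},1]$ respectively. The intervals to which we apply~\eqref{eq_cell} all have length at least $c2^{-k_0}\sqrt t$, which exceeds $t^{1/3}$ for large $t$.

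\medskip
$\bullet$ \emph{Term} I: \emph{the oldest clocks.} By~\eqref{eq_cell} with $\xi=0$ and $\xi'=\xi_{-k_0}$, we have ${\rm I}\le C2^{-k_0}(1+L)+o(1)=o(1)$.

\medskip
$\bullet$ \emph{Term} II: \emph{intermediate ages.} We apply~\eqref{eq_cell} to $[\xi_ks,\xi_{k+1}s)$ for $-k_0\le k<k_0$. Jensen's inequality and~\eqref{eq_log_average} give
\[
{\rm II}\le\frac{Ck_0}{\ln t}+\frac{CL}{(\ln t)^{3/2}}\sum_{k\in\ZZ}\xi_k\sqrt{\ln(1/\xi_k)}+o(1)\le\frac{CL}{(\ln t)^{3/2}}+o(1),
\]
since the terms of the series decay exponentially in both directions.

\medskip
$\bullet$ \emph{Term} III: \emph{small ages.} The probability that $Y$ jumps during $[\xi_{k_0}s,s]$ is at most $n(s)-n(\xi_{k_0}s)$. By~\eqref{eq_log_average}, its average is at most $2L^22^{-k_0}=o(1)$. If there is no such jump and $\zeta_s\ge \xi_{k_0}s$, then $Y$ has heard the ring at time $\zeta_s$. So $s$ belongs to a waiting period opened by a heard ring. Whether a ring is heard is independent of the waiting time that it opens. The mean measure of the set of such times $s\le v$ is therefore at most
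\[
m(v)\,\EE Q(v)\le CL\sqrt{v\,m(v)} .
\]
Summing over dyadic intervals of $[\sqrt t,t]$, these times contribute at most $CLt^{-1/4}$ to III. Hence ${\rm III}=o(1)$.

\medskip
Altogether $1/2\le CL(\ln t)^{-3/2}+o(1)$, which is the desired bound.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Proposition~\ref{prop_dual} and Theorem~\ref{thm_upper} give $V(t)\le\chi\sup_L\sqrt{n(t)}\le C\cL(t)$. Conversely, take $L=\lfloor c_0\cL(t)/2\rfloor$, which is at least $1$ for large $t$. Theorem~\ref{thm_lower} shows that $\PP(|Y_t|=L)>1/2$. Hence $V(t)\ge\chi\EE|Y_t|\ge\chi L/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_regimes}]
If $\EE\tau<\infty$, then (i) follows from Theorem~\ref{thm_main}, because $\Lambda(t)$ increases to $\EE\tau^{3/2}$. If $\EE\tau=\infty$, then Proposition~\ref{prop_dual} and Theorem~\ref{thm_upper} give $V(t)\le\chi\sqrt{8t/m(t)}=o(\sqrt t)$. In (ii), the cases $\alpha\le1$ are (B) and (C). For $\alpha>1$ we use (A), where $\Lambda(t)$ is of order $t^{3/2-\alpha}$, $\ln t$ or $1$ according as $\alpha<3/2$, $\alpha=3/2$ or $\alpha>3/2$.
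\end{proof}

\begin{cor}[Absolute displacement]
If Hypotheses~\ref{hyp_model} and~\ref{hyp_tail} hold, then $\EE|X_0(t)|\asymp\cL(t)^{1/2}$. Moreover, $\PP\big(|X_0(t)|\ge c\,\cL(t)^{1/2}\big)\ge c$ for large $t$.
\end{cor}

\begin{proof}
The upper bound follows from Theorem~\ref{thm_main}. For the lower bound, we work in a truncated system with $L$ so large that $\EE Y_t^+=\EE|Y_t|/2\ge c\cL(t)$. For an integer $r\ge1$, set $\Gamma=X_r(t)-X_0(t)-r/\rho$. Given $\omega$, this is a centred sum of $r$ independent gaps, so $\Var\Gamma=\chi r$ and $\|\Gamma\|_4\le C\sqrt r$. Expanding the conditional variance of $X_0(t)+\Gamma$ and using Proposition~\ref{prop_dual}, we find
\[
-\EE[X_0(t)\Gamma]=\frac\chi2\,\EE\big[r+|Y_t|-|Y_t-r|\big]=\chi\EE[Y_t^+\wedge r]\ge\chi\Big(\EE Y_t^+-\frac{n(t)}{4r}\Big).
\]
By Theorem~\ref{thm_upper}, this is at least $c\cL(t)$ if $r=\lceil C'\cL(t)\rceil$ with a large enough constant $C'$. H\"older's inequality gives
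\[
c\cL(t)\le\|X_0(t)\|_1^{1/2}\,\|X_0(t)\|_2^{1/2}\,\|\Gamma\|_4\le C\|X_0(t)\|_1^{1/2}\cL(t)^{3/4}.
\]
Thus $\EE|X_0(t)|\ge c\cL(t)^{1/2}$. This bound passes to the limit $L\to\infty$ by Remark~\ref{rem_construction} and boundedness in $L^2$. The last assertion follows from the Paley-Zygmund inequality.
\end{proof}

\section{Appendix}

\subsection{Main ideas and difficulties}

\paragraph{Absence of a closed equation}
If each update resampled a particle uniformly between its neighbours, we would have $e_k=\mu_{k-1}(i_k)$, and $Y$ would jump at every ring it hears. For the exclusion rule, the ratio $e_k/\mu_{k-1}(i_k)$ depends on the whole past of the clocks, and we have no uniform lower bound on it. Proposition~\ref{prop_structure}(iii) takes the place of such a bound, by limiting the total number of heard rings. The same dependence prevents us from treating the clocks not yet visited by $Y$ as independent of $Y$. Censoring restores enough independence in Lemma~\ref{lem_silent}.

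\paragraph{Contribution of all scales}
For $1<\alpha<3/2$, the integral defining $\Lambda(t)$ is dominated by waiting times of order $t$. At $\alpha=3/2$, all dyadic scales contribute equally. Both bounds are therefore proved by adding up the time spent at every scale. The estimate $K\le C+C\sqrt K$ of Lemma~\ref{lem_K} is what allows this to be done with no regularity assumption on $\Psi$.

\subsection{Comments on the hypotheses and remaining questions}

All clocks are started at time $0$, as in~\cite{SandersPre,Sanders}. The integral in $\cL(t)$ records the ageing that results. For instance, if $\Psi(a)\asymp a^{-1}(\ln a)^{-\theta}$ with $\theta>1$, then $\Lambda(t)\asymp\sqrt t\,(\ln t)^{-\theta}$ and Theorem~\ref{thm_main} gives $V(t)\asymp(\ln t)^{\theta+1/2}$. Logarithmic motion can thus occur although the mean waiting time is finite.

Our estimates hold up to multiplicative constants. We do not prove that $V(t)/\cL(t)$ converges, nor do we identify a limit law for the tracer. When $\EE\tau=\infty$ and the tail is not comparable to a power, we only assert the bound $V(t)\le C\sqrt{t/m(t)}$.

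\end{document}
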